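\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}
\title{Optimal Quantum Holographic Imaging with a Bucket Detector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine theoretically what quantum holography with a bucket detector reveals about a hidden three-dimensional object, and how many photons it needs. The hologram determines every transparent object if and only if the efficiency of the bucket is nonuniform. One black spot on a uniform bucket suffices for absorbing objects as well, and no path difference is required. For a weakly scattering cube of $m\times m\times m$ half-wavelength voxels, with multiple scattering kept to all orders, we prove that an error $\epsilon$ per voxel costs $\Theta(m^3/\epsilon^2)$ photons with classical light, or with photon pairs whose idlers are measured one by one. If the idlers are stored and measured jointly, the cost falls to $\Theta(m^2/\epsilon^2)$. No state of light improves on this order, even when the bucket is replaced by a camera of the same efficiency. Entanglement thus saves a factor proportional to the depth of the object in wavelengths.
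\end{abstract}
\maketitle

Holography\cite{Gabor} stores the amplitude and phase of a scattered wave in its interference with a reference wave, and normally needs a detector with spatial resolution. Two-photon optics\cite{kly} allows this resolution to be moved to a second beam. In 2001, Abouraddy et al.\cite{teich} proposed to use this for an object hidden in a chamber whose wall is a single bucket detector. The signal photon of an entangled pair enters the chamber, and the idler is analyzed outside. They argued that classical light cannot produce a hologram in this geometry.

Song et al.\cite{song} observed two-photon holographic imaging and analyzed three regimes of signal detection: point, coherent and bucket detection. They found that each corresponds to a classical hologram, and that their bucket hologram vanishes when the object and reference paths are equal. Later experiments extended quantum holography to high-dimensional biphotons\cite{devaux}, polarization entanglement\cite{defienne} and undetected light\cite{topfer}. Meanwhile, classical light was shown to give ghost images\cite{bennink,shapiro}, holograms\cite{clemente} and volumetric images\cite{liu} with a single detector. Precision limits of two-photon imaging have been obtained for objects whose singular modes are known in advance\cite{sorelli}. These results leave open whether entanglement helps at all in the original problem of a hidden object.

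Joint measurements on many copies are known to speed up the tomography of arbitrary quantum states\cite{haah,chen}, detectors\cite{zambrano,mele} and channels\cite{bravo}, and have been proposed for passive imaging\cite{sirotin}. The tomographic separations do not answer our question. An object $m$ wavelengths across has about $m^3$ resolvable parameters, while its scattering matrix has about $m^4$ entries, and classical light can exploit this structure by focusing.

In this paper, we first find which bucket detectors determine a hidden object. We then give an equal-path scheme that records both amplitude and phase. Our main result, Eq.~(\ref{main}), is the optimal photon cost of three-dimensional bucket holography with and without a joint measurement of the idlers, up to constant factors. It shows that two-photon holography can outperform every classical single-detector scheme by an unbounded factor.

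We first set up the problem for scalar light of one frequency, with wave number $k=1$. The field obeys $(\Delta+1+V)u=0$, where $1+V$ is the squared refractive index. We take $V$ bounded and supported in a bounded region $X$, with $\mathrm{Im}\,V\ge0$. An incoming mode is a square-integrable function $f(\theta)$ on the sphere of directions. It produces in $X$ the incident field $(Ef)(x)=\int e^{i\theta\cdot x}f(\theta)\,d\theta$. Let $G$ be the operator on $L^2(X)$ with kernel $e^{i|x-y|}/(4\pi|x-y|)$. The outgoing mode is $Sf$, with
\begin{equation}\label{S}
S=1+F,\qquad F=i\kappa E^\dagger TE,\qquad T=V(1-GV)^{-1},\qquad \kappa=\frac1{8\pi^2}.
\end{equation}
Here $\|S\|\le1$, and $S$ is unitary if the object is transparent, that is, if $V$ is real. The wall lies in the far field and has efficiency $\eta(\theta)\in[0,1]$. It does not report where a photon lands. A photon in mode $f$ gives a click with probability $\langle f|\Pi|f\rangle$, where
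\begin{equation}\label{Pi}
\Pi=S^\dagger\eta S .
\end{equation}

Quantum holography uses pairs in the state $d^{-1/2}\sum_{j=1}^d|f_j\rangle_s|j\rangle_i$, with orthonormal signal modes $f_j$. If there is no click, we replace the idler by a flag state $|\emptyset\rangle$. Each pair then leaves behind the $(d+1)$-dimensional state
\begin{equation}\label{rho}
\rho=\frac{\Pi_d^{\mathsf T}}{d}+\Big(1-\frac{\tr\Pi_d}{d}\Big)|\emptyset\rangle\langle\emptyset| ,
\end{equation}
where $\Pi_d$ is the matrix $\langle f_j|\Pi|f_l\rangle$ and $\mathsf T$ denotes transposition. We therefore call $\Pi$ the hologram. The equal-path failure in Ref.~\cite{song} concerns only its diagonal in the position basis of one idler plane. We shall use the whole operator.

We now ask when $\Pi$ determines $V$. It is known that $S$ at one frequency determines every $V$ in our class\cite{novikov}, so it suffices to recover $S$. Uniqueness is also known from intensities resolved in angle\cite{xu}, but here the intensity is integrated over all angles. We use one elementary fact. An operator $E^\dagger YE$ with bounded $Y$ has a real-analytic kernel on the product of two spheres, so it vanishes if its kernel vanishes on a set of positive measure.

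\emph{The hologram determines every transparent object, among all transparent objects, if and only if $\eta$ is not almost everywhere constant.} If $\eta$ is constant, then $\Pi=\eta$ for every such object, so a wall that counts every photon shows nothing. Otherwise, let two objects have the same hologram. Then $U=S_2S_1^\dagger$ commutes with $\eta$. It therefore commutes with the projector onto each set $\{\eta>s\}$, and we can choose $s$ so that this set and its complement both have positive measure. The kernel of $U-1=F_2+F_1^\dagger+F_2F_1^\dagger$ is analytic and vanishes between the two sets. Hence $U=1$ and $S_1=S_2$.

Absorption and a narrow entrance can be handled together. \emph{Let the illumination be confined to a set $\Omega$ of directions. Suppose that $\eta$ equals a constant $\eta_*$ on a part of $\Omega$ of positive measure, and differs from $\eta_*$ on another such part. Then the hologram on $\Omega$ determines every object, absorbing or not.} A black spot on the far wall is an example. For the proof, let $\Phi$ be the kernel of $F_1-F_2$. Equality of the holograms means that
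\begin{equation}\label{uniq}
\eta(\theta)\Phi(\theta,\theta')+\eta(\theta')\overline{\Phi(\theta',\theta)}+\Lambda(\theta,\theta')=0
\end{equation}
almost everywhere on $\Omega\times\Omega$, where $\Lambda$ is the analytic kernel of $F_1^\dagger\eta F_1-F_2^\dagger\eta F_2$. Taking both arguments where $\eta=\eta_*$ shows that the analytic function $\eta_*\Phi(\theta,\theta')+\eta_*\overline{\Phi(\theta',\theta)}+\Lambda(\theta,\theta')$ vanishes identically. Subtract it from Eq.~(\ref{uniq}), and take $\eta(\theta')=\eta_*$ and $\eta(\theta)\ne\eta_*$. We find $\Phi=0$ on a set of positive measure, so $S_1=S_2$.

We next construct a scheme that is stable against noise. From here on, light may enter from all directions. Let $X$ be a cube centered at the origin and made of $n=m^3$ voxels of side $\pi$, which is half a wavelength. With $\chi_a$ the indicator function of voxel $a$, the objects are
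\begin{equation}\label{class}
V=\sum_{a=1}^n v_a\chi_a,\qquad |v_a|\le c_0/m,\qquad \mathrm{Im}\,v_a\ge0 ,
\end{equation}
where $c_0$ is a small absolute constant. The phase accumulated across the cube is thus of order $c_0$ at most. We keep all orders of scattering.

Let $P$ project onto the spherical harmonics of degree at most $L=L_0m$, with $L_0$ a large fixed integer. These are the object modes. Let $J$ be multiplication by $e^{iM\varphi}$, where $\varphi$ is the azimuth and $M=2L+1$. The range of $JP$ consists of vortex modes of azimuthal order above $L$. They are orthogonal to the object modes and pass around the cube almost untouched, so they can serve as reference modes. In total we use $d=2(L+1)^2$ modes.

The wall is striped, with $\eta=\eta_0$ where $\cos M\varphi>0$ and $\eta=0$ elsewhere, for a fixed efficiency $0<\eta_0<1$. Its azimuthal harmonics are multiples of $M$, and the first has coefficient $\gamma=\eta_0/\pi$. The orders of two object modes differ by less than $M$, so
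\begin{equation}\label{carrier}
PJ^\dagger\eta P=\gamma P .
\end{equation}
Consequently the block $PJ^\dagger\Pi P$ of the hologram is close to $\gamma PSP$. The stripes play the part of the carrier fringes in off-axis holography\cite{leith}, and no second arm or path difference is involved.

From this block we extract one complex number per voxel,
\begin{equation}\label{z}
z_a=\tr(A_a\Pi),\qquad A_a=PB_aPJ^\dagger,\qquad B_a=E^\dagger\chi_aE .
\end{equation}
The operator $B_a$ is positive with trace $4\pi^4$, so the Hilbert--Schmidt norm satisfies $\|A_a\|_\HS\le4\pi^4$. Below, $c$ and $C$ denote positive constants that may depend on $\eta_0$ but on nothing else. We prove in the Supplemental Material that any two objects in the class (\ref{class}) satisfy
\begin{equation}\label{stab}
\|z(v)-z(v')\|\ge c\,\|v-v'\|
\end{equation}
in the Euclidean norm. Given estimates $\hat z_a$, let $\hat v$ minimize $\|z(\hat v)-\hat z\|$ over the class. Then $\|z(\hat v)-z(v)\|\le2\|\hat z-z(v)\|$, and therefore
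\begin{equation}\label{reduce}
\frac1n\sum_a\mathbb E|\hat v_a-v_a|^2\le C\max_a\mathbb E|\hat z_a-z_a|^2 .
\end{equation}

We can now state the photon cost. A scheme proceeds in finitely many rounds, each of which may depend on earlier results. It has error $\epsilon$ if the left side of Eq.~(\ref{reduce}) is at most $\epsilon^2$ for every object in the class. It has cost $N$ if, for every object, the mean number of photons entering the chamber is at most $N$. Light in an external reference arm is free. We compare two kinds of schemes.

In a \emph{single-detector scheme of order $t$}, only classical information passes between rounds. The detector may be any operator $0\le\eta\le1$ on the outgoing and reference modes, and may change between rounds. In each round one sends either a classical pulse (a mixture of coherent states), whose photons are counted, or at most $t$ photons in separate time slots. These photons may be entangled in any way with each other and with idlers. The idlers are measured at the end of the round, in a way that may depend on the clicks. Let $N_t$ be the least cost at error $\epsilon$. The case $t=1$ includes adaptive computational ghost imaging and all three regimes of Ref.~\cite{song}.

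In an \emph{unrestricted scheme}, one may use any state of light and any quantum memory. The whole outgoing field is available for arbitrary processing after a uniform attenuation to $\eta_0$. This includes a phase-sensitive camera of efficiency $\eta_0$. Let $N_Q$ be the least cost of such a scheme.

\emph{For all $m\ge2$, $t\ge1$ and $0<\epsilon\le c/m$,}
\begin{subequations}\label{main}
\begin{align}
c\,\frac{m^3}{\epsilon^2}&\le N_1\le C\,\frac{m^3}{\epsilon^2},\label{mainA}\\
c\,\frac{m^2}{\epsilon^2}&\le N_Q\le C\,\frac{m^2}{\epsilon^2},\label{mainB}\\
c\,\frac{m^3}{t\,\epsilon^2}&\le N_t .\label{mainC}
\end{align}
\end{subequations}
\emph{Both upper bounds are reached with the striped bucket alone: the first with laser light, and the second with entangled pairs and a joint measurement of the idlers.} The range of $\epsilon$ is the whole nontrivial range up to a constant, since the guess $\hat v=0$ already has error $c_0/m$.

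We first give the classical scheme, which visits the voxels in turn. Write $PB_aP=\sum_j\beta_j|g_j\rangle\langle g_j|$ with orthonormal object modes $g_j$, and put $\beta=\sum_j\beta_j\le4\pi^4$. For $s=0,1,2,3$, send a coherent pulse of mean photon number $N\beta_j/(4n\beta)$ in the mode $h_{js}=(g_j+i^sJg_j)/\sqrt2$. This uses $N/n$ photons per voxel. Let $K_{js}$ be the resulting Poisson count. The four-step identity $\sum_si^s\langle h_{js}|\Pi|h_{js}\rangle=2\langle Jg_j|\Pi|g_j\rangle$ shows that
\begin{equation}
\hat z_a=\frac{2n\beta}{N}\sum_{j,s}i^sK_{js}
\end{equation}
has mean $z_a$. Its variance is at most $(2n\beta/N)^2N/n=4\beta^2n/N$. With Eq.~(\ref{reduce}), this proves the upper bound in Eq.~(\ref{mainA}). Classical light can therefore image the hidden object.

We now turn to the entangled scheme, which addresses all voxels at once. Send $N$ pairs that are maximally entangled over the $d$ object and reference modes, and store the $N$ copies of $\rho$. We use the following result of Pelecanos et al.\cite{pstw}. For $N$ copies of a state of dimension $r$, there is a joint measurement whose outcome is a Hermitian matrix $\hat\rho$ with $\mathbb E\hat\rho=\rho$ and
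\begin{equation}\label{var}
\operatorname{Var}\tr(O\hat\rho)\le\frac{2\tr(O^2\rho)}{N}+\frac{r\tr O^2}{N^2}
\end{equation}
for every Hermitian $O$. The measurement does not depend on $\rho$ or $O$. It consists of a random purification followed by covariant pure-state estimation, and Eq.~(\ref{var}) is their second-moment formula contracted with $O\otimes O$.

By Eq.~(\ref{rho}), $\hat z_a=d\,\tr(A_a^{\mathsf T}\hat\rho)$ has mean $z_a$. Write $A_a^{\mathsf T}=O_1+iO_2$ with Hermitian $O_1$ and $O_2$. These act only on the $d$ idler modes, where $\rho\le1/d$, and $\tr O_1^2+\tr O_2^2=\|A_a\|_\HS^2$. Hence
\begin{equation}\label{qvar}
\mathbb E|\hat z_a-z_a|^2\le(4\pi^4)^2\Big[\frac{2d}{N}+\frac{d^2(d+1)}{N^2}\Big]\le C\,\frac{m^2}{N}\qquad(N\ge m^4).
\end{equation}
Since $\epsilon\le c/m$, the choice $N\approx Cm^2/\epsilon^2$ satisfies $N\ge m^4$. With Eq.~(\ref{reduce}), this proves the upper bound in Eq.~(\ref{mainB}). The estimates are unbiased, so one may also measure blocks of $m^4$ idlers separately and average the results.

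Finally, we prove the lower bounds. Group the voxels into $n'=m^2\lfloor m/2\rfloor\ge n/3$ disjoint pairs of neighbors along one axis. Give the two voxels of pair $b$ the real values $w_b$ and $-w_b$, and set any remaining voxels to zero. These objects are transparent. Writing $\partial_b=\partial/\partial w_b$, we show in the Supplemental Material that
\begin{subequations}
\begin{align}
\sum_b|\langle g|\partial_bS|f\rangle|^2&\le C\|f\|^2\|g\|^2,\label{one}\\
\sum_b\|\partial_bS\,f\|^2&\le Cm\|f\|^2.\label{all}
\end{align}
\end{subequations}
The advantage comes from the factor $m$ between these bounds. The whole outgoing wave responds to all the voxels that the photon crosses. A single overlap of that wave responds only as strongly as a bounded number of voxels.

Draw the $w_b$ independently from the density $h^{-1}\cos^2(\pi w/2h)$ on $[-h,h]$, with $h=c_0/m$. This density has Fisher information $\pi^2/h^2$. Let $I$ be the prior average of the trace of the Fisher information matrix of the complete record. The van Trees inequality\cite{gill} states that any estimator, biased or not, has
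\begin{equation}
\sum_b\mathbb E(\hat w_b-w_b)^2\ge\frac{n'^2}{I+n'\pi^2/h^2}.
\end{equation}
Take $\hat w_b$ to be half the real part of the difference between the two voxel estimates. Then the left side is at most $n\epsilon^2/2$, so $\epsilon^2\ge c/(I/n+m^2)$. For $\epsilon$ below a small constant times $1/m$, it follows that
\begin{equation}\label{need}
I\ge c\,m^3/\epsilon^2 .
\end{equation}

For single-detector schemes we bound the trace of the Fisher matrix per photon, in the spirit of Gill and Massar\cite{massar}. We have $\langle f|\partial_b\Pi|f\rangle=2\,\mathrm{Re}\langle\eta Sf|\partial_bS|f\rangle$ and $\|\eta Sf\|^2\le\langle f|\Pi|f\rangle$. Equation (\ref{one}) therefore gives
\begin{equation}\label{key}
\sum_b[\tr(\sigma\,\partial_b\Pi)]^2\le C\,\tr\sigma\;\tr(\sigma\Pi)
\end{equation}
for $\sigma=|f\rangle\langle f|$. The triangle and Cauchy--Schwarz inequalities extend this to every $\sigma\ge0$. It holds for any operator $0\le\eta\le1$, and hence also for the no-click operator $1-\Pi=S^\dagger(1-\eta)S$. With an external reference arm, $S$ becomes $S\oplus1$. The derivative then acts only on the light entering the chamber, and only this part need be counted in $\tr\sigma$.

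A coherent pulse with mode amplitude $\alpha$ gives a Poisson count of mean $\mu=\langle\alpha|\Pi|\alpha\rangle$. Its Fisher trace is $\sum_b(\partial_b\mu)^2/\mu\le C\|\alpha\|^2$. Mixtures do no better, because revealing $\alpha$ cannot reduce the information.

Consider next a round with $t$ photons in the state $|\Psi\rangle$. Its outcome $x$ consists of the click pattern $s=(s_1,\dots,s_t)$ and the idler result $y$. It has probability
\begin{equation}
p(x)=\langle\Psi|\Pi_{s_1}\otimes\cdots\otimes\Pi_{s_t}\otimes M^s_y|\Psi\rangle ,
\end{equation}
where $\Pi_1=\Pi$, $\Pi_0=1-\Pi$, and $\{M^s_y\}_y$ is the idler measurement. For each $j$, tracing out everything except photon $j$ gives $p(x)=\tr(\Pi_{s_j}\sigma_{j,x})$ with $\sigma_{j,x}\ge0$. For either value of $s_j$, the sum of $\sigma_{j,x}$ over the remaining outcomes is the reduced input state $\sigma_j$ of photon $j$. Moreover, $\partial_bp(x)=\sum_j\tr(\sigma_{j,x}\partial_b\Pi_{s_j})$. The Cauchy--Schwarz inequality and Eq.~(\ref{key}) yield
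\begin{equation}
\sum_{x,b}\frac{[\partial_bp(x)]^2}{p(x)}\le Ct\sum_{j,x}\tr\sigma_{j,x}=2Ct\sum_j\tr\sigma_j .
\end{equation}
The Fisher information of an adaptive record is the sum of the mean conditional informations of its rounds. Thus $I\le CtN$, and Eq.~(\ref{need}) gives Eq.~(\ref{mainC}) and the lower bound in Eq.~(\ref{mainA}).

For unrestricted schemes we use the purification method of noisy metrology\cite{escher}. Purify the whole scheme, and describe each passage of a photon by the isometry $\mathcal U=\sqrt{\eta_0}\,S\oplus\sqrt{1-\eta_0}\,RS$. The unitary $R$ acts on the lost light and affects no observation. For each $b$, choose $R=1$ and $\partial_bR=-(\partial_bS)S^\dagger/(1-\eta_0)$ at the object considered. Then
\begin{equation}
\mathcal U^\dagger\partial_b\mathcal U=0,\qquad
(\partial_b\mathcal U)^\dagger\partial_b\mathcal U=\frac{\eta_0}{1-\eta_0}(\partial_bS)^\dagger\partial_bS .
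\end{equation}
The derivative of the final state is a sum of terms in which $\partial_b$ acts on one photon in one round. The first identity makes these terms mutually orthogonal. The Fisher information for $w_b$ is at most four times the squared norm of their sum, which equals $\eta_0(1-\eta_0)^{-1}\tr[\Gamma(\partial_bS)^\dagger\partial_bS]$. Here $\Gamma$ is the one-photon density matrix of the incident light, summed over rounds, with $\tr\Gamma\le N$. Equation (\ref{all}) gives $I\le CmN$. With Eq.~(\ref{need}), this proves the lower bound in Eq.~(\ref{mainB}).

In summary, a bucket detector with nonuniform efficiency can record a complete hologram of a hidden object, without a path difference. As long as the idlers are measured one at a time, entangled pairs have the same order of photon cost as classical light. A joint measurement lowers the cost by a factor of order $m$ and brings a single bucket to the quantum limit of a camera, up to a constant. The number of idlers that must be measured together for the full gain lies between orders $m$ and $m^4$, and we have not determined it more precisely. The cost bounds assume one frequency, full angular access, the weak objects of Eq.~(\ref{class}) and ideal idler storage. The constants have not been optimized, and the joint measurement is beyond present experiments. Within this model, the advantage of entanglement for a hidden object is a saving of photons that grows with the depth of the object.

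\bigskip
\begin{center}\textbf{Supplemental Material}\end{center}

We prove Eqs.~(\ref{stab}), (\ref{one}) and (\ref{all}). The constants $C$ in the operator estimates below are absolute. In particular, they do not depend on $c_0\le1$ or on $L_0$.

We first estimate free propagation. Let $D=\sqrt3\pi m$ be the diameter of $X$. On $X$, the kernel of $G$ agrees with its truncation to $|x-y|<D$. The Fourier transform of the truncated kernel is radial,
\begin{equation}
\tilde G(p)=\frac{H(p)}{p},\qquad H(p)=\int_0^De^{ir}\sin(pr)\,dr .
\end{equation}
We have $|H|\le D$, and $\int_0^\infty|H|^2dp=\pi D/2$ by Plancherel's theorem. For $p<1/2$, integration by parts gives $|H(p)|\le\min(1,pD)+3p$. Treating $p<1/2$ and $p\ge1/2$ separately, we obtain
\begin{equation}\label{G}
\|G\|\le\sup_p|\tilde G(p)|\le Cm,\qquad\int_0^\infty|\tilde G(p)|^2p\,dp\le Cm .
\end{equation}
The identity $G-G^\dagger=i\kappa EE^\dagger$ then gives $\|E\|\le C\sqrt m$. Choose $c_0$ so small that $\|GV\|$ and $\|VG\|$ are at most $1/2$ throughout the class. The inverses of $1-GV$ and $1-VG$ then have norm at most 2, and
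\begin{equation}\label{TE}
\|TE\|,\ \|E^\dagger T\|\le Cc_0/\sqrt m .
\end{equation}

For a bounded function $W$ on $X$, let $\tilde W(q)=\int W(x)e^{-iq\cdot x}dx$ and $\|W\|_*^2=\int|\tilde W(q)|^2dq/|q|$. By Plancherel's theorem, each of $E^\dagger WE$, $GWE$, $E^\dagger WG$ and $GWG$ has squared Hilbert--Schmidt norm at most $C\int|\tilde W|^2(\nu_1*\nu_2)\,dq$. Here the radial density $\nu_j(p)$ is $\delta(p-1)$ for a factor $E$ or $E^\dagger$, and $|\tilde G(p)|^2$ for a factor $G$. For radial densities in three dimensions,
\begin{equation}\label{conv}
(\nu_1*\nu_2)(q)=\frac{2\pi}{|q|}\iint_{|p_1-p_2|\le|q|\le p_1+p_2}\nu_1(p_1)\nu_2(p_2)\,p_1p_2\,dp_1dp_2 .
\end{equation}
Dropping the restriction on $p_1,p_2$ and using Eq.~(\ref{G}), we find
\begin{equation}\label{four}
\begin{gathered}
\|E^\dagger WE\|_\HS\le C\|W\|_*,\qquad\|GWG\|_\HS\le Cm\|W\|_*,\\
\|GWE\|_\HS,\ \|E^\dagger WG\|_\HS\le C\sqrt m\,\|W\|_* .
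\end{gathered}
\end{equation}

We next include multiple scattering. For two objects $V_1,V_2$ in the class, define
\begin{equation}
\begin{split}
\mathcal K(W)&=E^\dagger(1-V_1G)^{-1}W(1-GV_2)^{-1}E\\
&=E^\dagger(1+T_1G)\,W\,(1+GT_2)E .
\end{split}
\end{equation}
The resolvent identity gives $S_1-S_2=i\kappa\,\mathcal K(V_1-V_2)$. For $V_1=V_2$, the derivative of $S$ in the direction $W$ is $i\kappa\,\mathcal K(W)$. Expanding the product and applying Eqs.~(\ref{TE}) and (\ref{four}) to the three terms that contain $T_1$ or $T_2$, we obtain
\begin{equation}\label{rem}
\|\mathcal K(W)-E^\dagger WE\|_\HS\le Cc_0\|W\|_* .
\end{equation}

To prove Eq.~(\ref{stab}), let $W=V_1-V_2=\sum_a\xi_a\chi_a$ and $B=E^\dagger WE=\sum_a\xi_aB_a$. Equation (\ref{conv}) gives exactly
\begin{equation}
\|B\|_\HS^2=2\pi\int_{|q|<2}|\tilde W(q)|^2\frac{dq}{|q|} .
\end{equation}
With $x_a$ the voxel centers, $\tilde W(q)$ is the product of $\prod_{j=1}^3[2\sin(\pi q_j/2)/q_j]$ and $\sum_a\xi_ae^{-iq\cdot x_a}$. The cube $[-1,1]^3$ lies in the ball $|q|\le\sqrt3<2$. On this cube the first factor is at least 8, and the squared modulus of the second has integral $8\|\xi\|^2$. The region $|q|\ge2$ contributes at most $C\|\xi\|^2$ to $\|W\|_*^2$, by Plancherel's theorem. Therefore
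\begin{equation}\label{born}
\|\xi\|\le C\|B\|_\HS,\qquad\|W\|_*\le C\|B\|_\HS .
\end{equation}
Write $\delta F=S_1-S_2$. By Eqs.~(\ref{rem}) and (\ref{born}), we can fix $c_0$ so that
\begin{equation}\label{quarter}
\|\delta F-i\kappa B\|_\HS\le\tfrac14\kappa\|B\|_\HS .
\end{equation}

It remains to pass from $\delta F$ to the difference of the holograms, $\delta\Pi=\delta F^\dagger\eta S_1+S_2^\dagger\eta\,\delta F$. Put $P'=1-P$, so that $JP=P'JP$. Equation (\ref{carrier}) gives
\begin{equation}
\begin{split}
PJ^\dagger\delta\Pi P={}&\gamma P\delta FP+PJ^\dagger\eta P'\delta FP\\
&+(F_2P'JP)^\dagger\eta\,\delta FP+(\delta FP'JP)^\dagger\eta S_1P .
\end{split}
\end{equation}
Since $\delta F-P\delta FP=P'\delta F+P\delta FP'$ and $\|\eta\|=\pi\gamma$, it follows that
\begin{equation}\label{tail}
\|PJ^\dagger\delta\Pi P-\gamma\,\delta F\|_\HS\le C\gamma\big(\|P'\delta F\|_\HS+\|\delta FP'\|_\HS+\|F_2P'\|\,\|\delta F\|_\HS\big).
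\end{equation}
Let $\tau=\|EP'\|_\HS$. Because $\sup|W|\le\|\xi\|$, the first two norms on the right are at most $C\sqrt m\,\tau\|\xi\|$. Equation (\ref{TE}) gives $\|F_2P'\|\le C\tau$. By Eqs.~(\ref{born}) and (\ref{quarter}), the right side of Eq.~(\ref{tail}) is thus at most $C\gamma\sqrt m\,\tau\|B\|_\HS$.

The spherical Bessel functions obey $|j_\ell(r)|\le r^\ell/(2\ell+1)!!\le(er/2\ell)^\ell$. This is below $2^{-\ell}$ for $r\le D/2$ and $\ell>9m$. Hence, for $L_0\ge9$,
\begin{equation}
\tau^2=4\pi\int_X\sum_{\ell>L}(2\ell+1)\,j_\ell(|x|)^2dx\le Cm^3L\,4^{-L},
\end{equation}
and $\sqrt m\,\tau\le CL^{5/2}2^{-L}$. We can therefore fix $L_0$, independently of $m$, so that the right side of Eq.~(\ref{tail}) is at most $\frac14\gamma\kappa\|B\|_\HS$. Together with Eq.~(\ref{quarter}), this gives $\|PJ^\dagger\delta\Pi P-i\gamma\kappa B\|_\HS\le\frac12\gamma\kappa\|B\|_\HS$. Let $\delta z$ be the difference of the data (\ref{z}) for the two objects. Then
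\begin{equation}
\|\xi\|\,\|\delta z\|\ge\Big|\sum_a\bar\xi_a\,\delta z_a\Big|=\big|\tr(B^\dagger PJ^\dagger\delta\Pi P)\big|\ge\tfrac12\gamma\kappa\|B\|_\HS^2\ge c\|\xi\|^2,
\end{equation}
which is Eq.~(\ref{stab}).

To prove Eq.~(\ref{one}), take $V_1=V_2$ and any complex numbers $\zeta_b$. Let $W_0$ equal $\zeta_b$ on the first voxel of pair $b$ and vanish elsewhere. Put $W(x)=W_0(x)-W_0(x-\pi e_1)$, where $e_1$ is the pairing direction. Then $\sum_b\zeta_b\partial_bS=i\kappa\,\mathcal K(W)$. Since $|1-e^{-i\pi q_1}|^2\le2\pi|q|$, we have $\|W\|_*\le C\|\zeta\|$. Equations (\ref{four}) and (\ref{rem}) give $\|\sum_b\zeta_b\partial_bS\|\le C\|\zeta\|$. The choice $\zeta_b=\overline{\langle g|\partial_bS|f\rangle}$ yields Eq.~(\ref{one}).

To prove Eq.~(\ref{all}), let $u=(1-GV)^{-1}Ef$, so that $\|u\|^2\le Cm\|f\|^2$. Then $(\partial S/\partial v_a)f=i\kappa E^\dagger(1+TG)\chi_au$. Direct integration gives $\|E^\dagger\chi_a\|_\HS^2=4\pi^4$ and $\|G\chi_a\|_\HS^2\le\pi^2D/4$. With Eq.~(\ref{TE}), this shows that $\|E^\dagger(1+TG)\chi_a\|\le C$. Therefore
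\begin{equation}
\sum_a\|(\partial S/\partial v_a)f\|^2\le C\sum_a\|\chi_au\|^2\le Cm\|f\|^2 .
\end{equation}
Each $\partial_b$ is the difference of two voxel derivatives, and the pairs are disjoint, so Eq.~(\ref{all}) follows.

\end{document}
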